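\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\dn}{{\searrow}}
\newcommand{\up}{{\nearrow}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
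\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\id}{id}

\title{Schubert Calculus in the Intersection Cohomology of Grassmannian Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the integral equivariant intersection cohomology of a Schubert variety in a Grassmannian is spanned by an explicit set of Schubert classes of its Kempf--Laksov resolution. This gives a distinguished basis, indexed by Dyck partitions, which extends the Schubert basis and obeys a positive Littlewood--Richardson rule. We also prove that all of Patimo's bases of the Hom spaces between Grassmannian Soergel bimodules are bases over the integers.
\end{abstract}

\tableofcontents

\section*{Introduction}

Classical Schubert calculus rests on three properties of the Schubert basis of the cohomology of a Grassmannian. The basis is defined without auxiliary choices, it is a basis over the integers, and its structure constants are nonnegative and given by a combinatorial rule. It restricts to a basis $\{\calS_\lambda\}$ of the cohomology of each Schubert variety $X_\mu\subset\Gr(k,n)$, indexed by the lattice paths $\lambda$ lying below the path $\mu$. When $X_\mu$ is singular, these classes span only a part of the equivariant intersection cohomology $B_\mu=IH_T^\bullet(X_\mu)$. In this paper we complete them to a basis of $B_\mu$ which keeps all three properties.

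The size of $B_\mu$ is governed by Kazhdan--Lusztig polynomials. For Grassmannians, Lascoux and Sch\"utzenberger computed these in terms of labeled trees \cite{LS}, and Zelevinski\u{\i} explained their formula by small resolutions \cite{Zel}. Shigechi and Zinn-Justin recast it as a count of certain partitions of the region between $\lambda$ and $\mu$ into Dyck strips \cite{SZJ}.

Patimo \cite{Pat} lifted this count to Soergel bimodules. He attached a morphism $f_D$ of degree one to every Dyck strip $D$, and a composite $f_\bfP:B_\lambda\to B_\mu$ to every Dyck partition $\bfP$ with a chosen order of its strips. His main theorem says that, over $\bbQ$, the maps $f_\bfP$ form a basis of $\Hom(B_\lambda,B_\mu)$ modulo lower terms. Evaluating them at $1$ gives a basis of $B_\mu$ whose dual extends the Schubert basis. He left open whether the theorem holds over $\bbZ$, while expecting that it does. His bases also depend on the chosen orders. He obtained a canonical one only in very special cases, such as diagrams with two rows, and his Pieri formula involves several orders at once.

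Other bases have been found since. The singular light leaves of Elias, Ko, Libedinsky and Patimo \cite{EKLP} give bases of morphisms for any Coxeter system. They are parametrized differently, and they too depend on choices. Barmeier and Wang \cite{BW} gave a monomial basis of the Koszul dual of the extended Khovanov arc algebra, which is the non-equivariant version of our category in characteristic zero. We know of no earlier construction of a basis of $B_\mu$ with the three properties above.

Our approach is to use a resolution which is not small, but which is itself a Schubert variety. This is the Kempf--Laksov resolution $Y_\mu\to X_\mu$. Its cohomology has a basis of Schubert classes $\calS_w$, indexed by the words $w=(w_1,\dots,w_k)$ with distinct entries $w_j\le\mu_j$, where $\mu_j$ is the position of the $j$th down step of $\mu$. Reading $\mu$ as a sequence of brackets defines a forest on $\{1,\dots,k\}$. Our first main result (Theorem~\ref{main}) is that, with integral coefficients,
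\[
IH_T^\bullet(X_\mu)\;\cong\;\operatorname{span}\{\calS_w\mid w\text{ increases along the forest of }\mu\}\;\subset\; H_T^\bullet(Y_\mu),
\]
as modules over $H_T^\bullet(\Gr(k,n))$ and compatibly with the intersection forms. The words which occur are in bijection with Dyck partitions, and those with $w_1<\dots<w_k$ give the Schubert basis. The structure constants of this module are thus structure constants of a flag variety. They are positive, and the puzzles of Knutson and Zinn-Justin \cite{KZJ} count them (Corollary~\ref{LR}). We also obtain a cellular basis of all the Hom spaces which involves no choice of orders (Theorem~\ref{cellular}).

Our second main result (Theorem~\ref{integral}) confirms Patimo's expectation. Once each $f_D$ is scaled to be primitive, the maps $f_\bfP$ form a basis over the integers for \emph{every} choice of admissible orders. We follow his strategy of sorting the strips by height. Rouquier complexes, which were the reason for working over $\bbQ$, are replaced by a short computation with Schubert cycles.

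We do not know whether some choice of orders makes Patimo's basis exactly dual to ours, and we treat only Grassmannians of type $A$.

\section{Schubert classes on flag varieties}

We recall some standard facts, for which we refer to \cite{AF}. Cohomology has integral coefficients unless we say otherwise.

Let $E_i\subset\bbC^n$ be the span of the first $i$ coordinate vectors and let $T\subset GL_n(\bbC)$ be the diagonal torus. Then $R=H_T^\bullet(pt)=\bbZ[t_1,\dots,t_n]$, where $t_i=c_1((E_i/E_{i-1})^*)$ has degree $2$. Let $\Fl$ be the variety of flags $V_1\subset\dots\subset V_k\subset\bbC^n$ with $\dim V_j=j$, and put $x_j=c_1((V_j/V_{j-1})^*)$. The subring $H=H_T^\bullet(\Gr(k,n))$ of $H_T^\bullet(\Fl)$ is generated over $R$ by the symmetric polynomials in $x_1,\dots,x_k$, and
\[
H_T^\bullet(\Fl)=H\otimes_{\bbZ[x]^{S_k}}\bbZ[x].
\]

A \emph{word} is a sequence $w=(w_1,\dots,w_k)$ of distinct elements of $\{1,\dots,n\}$. A \emph{path} is a word $\lambda$ with $\lambda_1<\dots<\lambda_k$. The group $S_k$ acts on words by $(wu)_j=w_{u(j)}$. Every word is uniquely of the form $w=\lambda u$ with $\lambda$ a path, called the \emph{shape} $\sh(w)$ of $w$. We put $\ell(\lambda)=\sum_j(\lambda_j-j)$ and $\ell(\lambda u)=\ell(\lambda)+\ell(u)$. For a path $\mu$ we write $w\le\mu$ if $w_j\le\mu_j$ for all $j$. This implies $\sh(w)\le\mu$.

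Paths index the Schubert varieties $X_\lambda\subset\Gr(k,n)$. Words index the fixed points of $\Fl$, with $x_j|_w=t_{w_j}$, and the Schubert varieties $Y_w\subset\Fl$, with $\dim Y_w=\ell(w)$. The Schubert classes $\calS_w$ form the $R$-basis of $H_T^\bullet(\Fl)$ dual to the classes $[Y_w]$. They are represented by double Schubert polynomials. The Demazure operators $\partial_j=(x_j-x_{j+1})^{-1}(1-s_j)$, for $j<k$, are $H$-linear, and for $u\in S_k$ we have
\begin{equation}\label{demazure}
\partial_u\calS_w=\begin{cases}\calS_{wu^{-1}}&\text{if }\ell(wu^{-1})=\ell(w)-\ell(u),\\0&\text{otherwise.}\end{cases}
\end{equation}

For a path $\mu$, the variety $Y_\mu=\{V_\bullet\mid V_j\subset E_{\mu_j}\text{ for all }j\}$ is a tower of projective bundles. The map $Y_\mu\to X_\mu$ is the Kempf--Laksov resolution \cite{KL}. The ring $H_\mu=H_T^\bullet(Y_\mu)$ is the quotient of $H_T^\bullet(\Fl)$ by the span of the $\calS_w$ with $w\not\le\mu$. The sets $\{\calS_w\}_{w\le\mu}$ and $\{[Y_w]\}_{w\le\mu}$ are dual bases of $H_\mu$ for the form $\langle f,f'\rangle=\int_{Y_\mu}ff'$.

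Let $R_\lambda$ denote $R$, regarded as an $H$-module by restriction to the fixed point $\lambda$. Over the fraction field of $R$, every submodule $B\subset H_\mu$ is a direct sum of eigenspaces for these characters of $H$. If $\Theta$ is a lower set of paths, we write $\Gamma_\Theta B$ for the submodule of elements with components only in $\Theta$. Every $H$-linear map respects these submodules. We have
\begin{equation}\label{supportH}
\Gamma_\Theta H_\mu=\operatorname{span}_R\{[Y_w]\mid w\le\mu,\ \sh(w)\in\Theta\},
\end{equation}
because the right side is contained in the left, has the same rank, and is a direct summand of $H_\mu$ over $R$.

If $Z\to X_\mu$ is an equivariant small resolution, then $IH_T^\bullet(X_\mu)=H_T^\bullet(Z)$ \cite[\S6.2]{GM}. We write $B_\mu$ for this $H$-module, graded so that $1$ has degree $-\ell(\mu)$. By $\Hom$ we mean $H$-linear maps of all degrees. Tensoring with $\bbQ$ and restricting to the torus of $SL_n$ gives the indecomposable Grassmannian Soergel bimodules of \cite{Pat}.

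\section{Dyck partitions and increasing words}

\subsection{Paths and Dyck strips}

We use the conventions of \cite{Pat}. A path $\lambda$ is drawn with $n$ steps, the $i$th being $\dn$ if $i$ is an entry of $\lambda$ and $\up$ otherwise. It has a \emph{valley} at $i$ if the steps $i,i+1$ are $\dn\up$. If $\lambda\le\mu$, the region between the two paths consists of $\ell(\mu)-\ell(\lambda)$ \emph{boxes}, that is, squares standing on a corner. The \emph{column} and the \emph{height} of a box are the two coordinates of its center. Thus column $i$ is centered between the steps $i$ and $i+1$.

A \emph{Dyck strip} $D$ \emph{with ends $(a,b)$} has one box in each of the columns $a,\dots,b-1$. Consecutive boxes share a side, the first and last boxes have the same height $\hgt(D)$, and no box is higher. We read $\dn$ as an opening and $\up$ as a closing bracket. The strips which can be added to a path $\lambda$ then correspond to its matched pairs of steps $(a,b)$, and $\lambda+D$ is obtained by exchanging these two steps.

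A partition $\bfP$ of the region between $\lambda$ and $\mu$ into Dyck strips is \emph{of type 1} if the following holds for every $C\in\bfP$: the boxes directly North of the boxes of $C$ lie either all outside the region or all in one strip. We denote the set of these partitions by $\Conf^1(\lambda,\mu)$. If two strips of such a partition share a column, the upper one has greater height. The graded rank of the stalk at $\lambda$ of the intersection cohomology sheaf of $X_\mu$ is the generating function of $\Conf^1(\lambda,\mu)$ by the number of strips \cite{SZJ}. We need only the consequence
\begin{equation}\label{rank}
\operatorname{rank}_R B_\mu=\sum_{\lambda\le\mu}|\Conf^1(\lambda,\mu)|.
\end{equation}

An order of the strips is \emph{admissible} if they can be added to $\lambda$ successively in that order. For a partition of type 1, every order by increasing height is admissible \cite[\S2.7]{Pat}.

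\begin{lemma}\label{pairs}
Suppose that $C$, with ends $(a,b)$, can be added to $\nu$, and that $D$, with ends $(a',b')$, can be added to $\nu+C$. Then one of the following holds.
\begin{enumerate}[i)]
\item $b<a'$ or $b'<a$. We then call $C$ and $D$ \emph{distant}.
\item $b=a'$ or $b'=a$, and $\hgt(D)=\hgt(C)+1$.
\item $a'<a<b<b'$, and $\hgt(D)\ge\hgt(C)+2$.
\item $a<a'<b'<b$, and $\hgt(D)\le\hgt(C)+1$. We then say that $D$ is \emph{inside} $C$.
\end{enumerate}
The strips can be added in the opposite order exactly in case i), and $\{C,D\}$ is of type 1 exactly in cases i)--iii).
\end{lemma}
\begin{proof}
In $\nu+C$ the step $a$ is closing, the step $b$ is opening, and the steps between them are matched among themselves. This leaves the four listed positions for a matched pair $(a',b')$. In case ii) an end box of $D$ is NE or NW of an end box of $C$. In case iii) the strip $D$ contains all boxes North of $C$. In case iv) the first box of $D$ is North of a box which $C$ reaches by going down. The remaining claims follow.
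\end{proof}

In particular, any two admissible orders of a partition are connected by exchanges of consecutive distant strips.

\subsection{The forest of a path}

\begin{definition}
Append steps $\up$ to $\mu$ until every $\dn$ is matched. We call $j'$ a \emph{descendant} of $j$ if the step $\mu_{j'}$ lies strictly between the step $\mu_j$ and its partner. This defines the \emph{forest of $\mu$} on $\{1,\dots,k\}$. The subtree with root $j$ is an interval $\{j,\dots,j+h_j-1\}$.

A word $w$ is \emph{$\mu$-increasing} if $w_j<w_{j'}$ whenever $j'$ is a descendant of $j$. We write $\calW(\mu)$ for the set of $\mu$-increasing words $w\le\mu$, and $\calW(\lambda,\mu)$ for the subset of words of shape $\lambda$.
\end{definition}

\begin{example}
For $\mu=(2,3,5)=\up\dn\dn\up\dn$, the vertex $1$ is a root with children $2$ and $3$. We have $\calW(\mu)=\{123,124,132,125,134,135,234,235\}$.
\end{example}

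To $\bfP\in\Conf^1(\lambda,\mu)$ we attach a word $w(\bfP)$ of shape $\lambda$. Start from $\mu$ and remove the strips in the reverse of an admissible order. When removing a strip with ends $(a,b)$, replace the entry $b$ by $a$. Distant strips have disjoint ends, so the result does not depend on the order.

The next proposition is a form of the recursion of \cite{LS}. For related bijections between Dyck tilings and increasing trees, see \cite{KMPW}.

\begin{prop}\label{bijection}
The map $\bfP\mapsto w(\bfP)$ is a bijection $\Conf^1(\lambda,\mu)\to\calW(\lambda,\mu)$, and
\begin{equation}\label{degree}
|\bfP|=\ell(\mu)+\ell(\lambda)-2\ell(w(\bfP)).
\end{equation}
\end{prop}
\begin{proof}
For $w=\lambda u$ put $d(w)=\ell(\mu)-\ell(\lambda)-2\ell(u)$. We use induction on $n$, and then on $\ell(\mu)-\ell(\lambda)$. If $\lambda=\mu$, both sets have one element and the claim is clear. Otherwise $\lambda$ has a valley, say at $i$. Let $\square$ be the box which can be added there. We divide each of the two sets into two parts.

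The partitions containing $\square$ as a strip correspond to the elements of $\Conf^1(\lambda+\square,\mu)$. The words in which the entry $w_j=i$ satisfies $i<\mu_j$ correspond to the elements of $\calW(\lambda+\square,\mu)$, by replacing $i$ with $i+1$. These correspondences are compatible with $\bfP\mapsto w(\bfP)$, and they lower $|\bfP|$ and $d(w)$ by one.

Now let $\bfP$ be a partition not containing $\square$. Suppose that the region has a box in column $i$. Then $\square$ lies in a strip with more than one box, and the boxes SW and SE of $\square$ are outside the region. An end box of such a strip has its neighbor below it, so this strip contains the boxes NW and NE of $\square$. By the type 1 condition the same holds, successively, for all boxes of column $i$. Hence $\mu$ has a valley at $i$, which is also true if the column is empty. The columns $i-1,i,i+1$ are therefore divided into V-shaped triples, each contained in one strip. Let $\lambda',\mu'$ be obtained by deleting the steps $i,i+1$. Contracting each triple to a box gives a bijection from these partitions to $\Conf^1(\lambda',\mu')$, which preserves the number of strips.

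Finally let $w$ be a word with $w_j=i=\mu_j$. If $\mu_{j+1}=i+1$, then $j+1$ is a child of $j$. This forces $w_{j+1}=i+1$, which is not an entry of $\lambda$. So $\mu$ has a valley at $i$ and $j$ is a leaf. All entries to the left of $w_j$ are smaller than $i$. Hence deleting $w_j$, and lowering by two the entries greater than $i$, gives a bijection from these words to $\calW(\lambda',\mu')$. Let $c$ be the number of boxes in column $i$. The entry $w_j$ takes part in exactly $c$ inversions, and $\ell(\mu)-\ell(\lambda)$ drops by $2c$. So $d(w)$ is preserved.

The last two bijections are compatible with $\bfP\mapsto w(\bfP)$, since no strip of the partitions concerned has $i$ or $i+1$ as an end. We conclude by induction.
\end{proof}

\section{A Schubert basis of the intersection cohomology}

Let $K_\mu\subset H_T^\bullet(\Fl)$ be the $R$-span of the classes $\calS_w$ with $w$ $\mu$-increasing. Its image $M_\mu\subset H_\mu$ has the basis $\{\calS_w\}_{w\in\calW(\mu)}$. The goal of this section is the following.

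\begin{theorem}\label{main}
The span $M_\mu$ is an $H$-submodule of $H_\mu$. There is an isomorphism of graded $H$-modules
\[
M_\mu\xrightarrow{\ \sim\ }IH_T^\bullet(X_\mu,\bbZ)
\]
which sends $1$ to $1$ and preserves the intersection forms.
\end{theorem}

Such an isomorphism is unique, since the only endomorphisms of $B_\mu$ of degree zero are scalars (see Theorem~\ref{cellular}). To construct it, we give an $H$-basis of $K_\mu$ made of products of Schur polynomials. We then match these products with classes on a small resolution and compare the two intersection forms.

\subsection{Products of Schur polynomials}

\begin{lemma}\label{kernel}
The module $K_\mu$ is the common kernel of the operators $\partial_p\partial_{p+1}\cdots\partial_{c-1}$, where $(p,c)$ runs over the pairs such that $c$ is a child of $p$. In particular it is an $H$-submodule.
\end{lemma}
\begin{proof}
By \eqref{demazure}, this operator kills $\calS_w$ unless $w_c$ is smaller than all of $w_p,\dots,w_{c-1}$. It sends the remaining Schubert classes to distinct Schubert classes. So it suffices to consider a single $\calS_w$. If $w$ is $\mu$-increasing, all the operators kill $\calS_w$. If not, choose the least $c$ whose parent $p$ satisfies $w_c<w_p$. The vertices strictly between $p$ and $c$ are descendants of $p$, and their entries exceed $w_p$ by minimality. So the operator of $(p,c)$ does not kill $\calS_w$.
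\end{proof}

For a vertex $j$ put $\bfx_j=\{x_j,\dots,x_{j+h_j-1}\}$. Let $e_j$ be the sum of the numbers $h_{j'}$ over the siblings $j'<j$ of $j$, where the roots count as siblings of one another. A \emph{$\mu$-product} is a polynomial
\[
\xi=\prod_{j=1}^k s_{\alpha_j}(\bfx_j),
\]
where $s_{\alpha_j}$ is the Schur polynomial of a partition with at most $h_j$ rows and $e_j$ columns.

\begin{lemma}\label{products}
The $\mu$-products form a basis of $K_\mu$ over $H$.
\end{lemma}
\begin{proof}
Let $c$ be a child of $p$. We first show that $\partial_p\cdots\partial_{c-1}$ kills $\xi$. If $j\le p$ or $j>c$, then $\bfx_j$ contains all or none of $x_p,\dots,x_c$, so the $j$th factor commutes with the operator. Let $f$ be the product of the factors with $p<j\le c$. It does not involve $x_p$.

If $j$ has parent $q$, then $j=q+1+e_j$. Summing along the branch from $p$ to $i$, we see that $f$ has degree at most $i-p-1$ in $x_i$, for $p<i\le c$. Now suppose that a polynomial has degree at most $d$ in both $x_i$ and $x_{i+1}$. Then its image under $\partial_i$ has degree at most $d-1$ in $x_i$, and no greater degree than before in the other variables. Descending from $i=c-1$, we find that $\partial_{p+1}\cdots\partial_{c-1}f$ involves neither $x_p$ nor $x_{p+1}$. It is killed by $\partial_p$, so $\xi\in K_\mu$.

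Next, let $A$ and $A'$ be disjoint sets of variables. The polynomials symmetric in $A$ and in $A'$ form a free module over those symmetric in $A\cup A'$. A basis is given by the $s_\alpha(A')$, where $\alpha$ has at most $|A'|$ rows and $|A|$ columns. Build each $\bfx_p$ from $\{x_p\}$ by adjoining the sets of the children from left to right, and then unite the sets of the roots from left to right. This gives a basis of $\bbZ[x]$ over $\bbZ[x]^{S_k}$. It consists of products as above, with $e_j+1$ columns allowed when $j$ is not a root. Hence the $\mu$-products are part of an $H$-basis of $H_T^\bullet(\Fl)$.

There are $\prod_j\binom{e_j+h_j}{h_j}$ $\mu$-products. By shuffling subtrees, this is also the number of $\mu$-increasing words of any given shape. So the $H$-span of the $\mu$-products is a direct summand of $H_T^\bullet(\Fl)$, is contained in $K_\mu$, and has the same $R$-rank as $K_\mu$. The two are therefore equal.
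\end{proof}

\subsection{Small resolutions}

Adding steps $\dn$ at the beginning of $\mu$ and steps $\up$ at its end does not change $X_\mu$, $Y_\mu$ or their Schubert cells. It adds factors to $T$ which act trivially, and so it only adjoins variables to all cohomology groups. It does not change $\calW(\mu)$ either, because the new entries are forced to be $1,2,\dots$ and the relations between the old vertices stay the same. Thus, in proving Theorem~\ref{main}, we may assume that every step of $\mu$ is matched. We do so until the end of \S\ref{forms}.

We define a resolution $Z_\mu\to X_\mu$ by induction on the number of peaks. It depends only on the spaces $E_i$ for which $i$ is a valley of $\mu$. We also define a class $\widehat\xi\in H_T^\bullet(Z_\mu)$ for each $\mu$-product $\xi$. If the forest is a single chain, then $X_\mu=\{E_k\}$. We let $Z_\mu$ be this point and put $\widehat1=1$.

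Otherwise, choose a family of at least two siblings which is as deep as possible. The subtrees of its members are chains. Let the first two chains have sizes $b$ and $a$, and let $q$ be the root of the second. They correspond to a segment $\dn^b\up^b\dn^a\up^a$ of $\mu$. Let its middle part $\up^b\dn^a$ occupy the steps $m+1,\dots,m+a+b$, and let $\nu$ be obtained by replacing this part with $\dn^a\up^b$. In the forest of $\nu$ the two chains are joined into one. So the $\mu$-products are exactly the polynomials
\[
\xi=s_\alpha(\bfx_q)\,\eta,
\]
where $\eta$ is a $\nu$-product and $\alpha$ has at most $a$ rows and $b$ columns.

Let $Z_\mu$ be the variety of pairs $(U,z)$. Here $E_m\subset U\subset E_{m+a+b}$ has dimension $m+a$, and $z$ is a point of the variety $Z_\nu$ formed with $U$ in place of $E_{m+a}$. We put
\[
\widehat\xi=s_\alpha((U/E_m)^*)\,\widehat\eta,
\]
where $\widehat\eta$ is formed from the tautological bundles of the later steps.

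At each step we removed a peak which is no higher than the adjacent peaks. For such an order of the peaks the resolution $Z_\mu\to X_\mu$ is small, by \cite[Theorem 1]{Zel} (see also \cite[\S2.3]{Pat}). Since $Z_\mu$ is a tower of Grassmann bundles, the classes $\widehat\xi$ form an $R$-basis of $H_T^\bullet(Z_\mu)=IH_T^\bullet(X_\mu)$.

\subsection{Comparison of the intersection forms}\label{forms}

For sets of variables $A,A'$ we write $\Pi(A,A')=\prod_{y\in A,\,y'\in A'}(y-y')$. The next identity is a residue computation of a kind familiar from Grassmannian flops. Its degree bound plays the role of a window in the sense of \cite{DS}.

\begin{lemma}\label{residue}
Let $\bfx$ and $\bft$ be sets of $a+c$ and $a+b$ variables, with $c\ge b$. Let $\phi$ be a symmetric polynomial in $a$ variables, of degree at most $2b$ in each. Then
\[
\sum_{A\subset\bfx,\ |A|=a}\phi(A)\frac{\Pi(\bfx\setminus A,\bft)}{\Pi(\bfx\setminus A,A)}
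=\sum_{A\subset\bft,\ |A|=a}\phi(A)\frac{\Pi(\bfx,\bft\setminus A)}{\Pi(A,\bft\setminus A)}.
\]
\end{lemma}
\begin{proof}
Consider the following rational function of $\bfz=(z_1,\dots,z_a)$:
\[
\Pi(\bfx,\bft)\,\frac{\phi(\bfz)\prod_{i\ne j}(z_i-z_j)}{\Pi(\bfx,\bfz)\,\Pi(\bfz,\bft)}.
\]
Its degree in $z_i$ is at most $2b+2(a-1)-(2a+b+c)\le-2$, so there is no residue at infinity. In each variable, the sum of the residues at $\bfx$ is therefore minus the sum of the residues at $\bft$. Iterated residues at points with two equal coordinates vanish. Taking all residues at $\bfx$ gives $(-1)^aa!$ times the left side of the identity. Taking all residues at $\bft$ gives $a!$ times the right side.
\end{proof}

\begin{prop}\label{isometry}
For all $\mu$-products $\xi,\xi'$ and all $g\in\bbZ[x]^{S_k}$ we have
\[
\int_{Y_\mu}\xi\xi'g=\int_{Z_\mu}\widehat\xi\,\widehat{\xi'}g.
\]
\end{prop}
\begin{proof}
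A \emph{run} of $\mu$ is a maximal block of consecutive steps $\dn$. Let $\bar\mu_j$ be the last step of the run containing $\mu_j$. Let $\Fl_\mu$ be the partial flag variety which retains only the spaces $V_j$ with $\mu_j=\bar\mu_j$. Then $Y_\mu$ maps birationally onto its image in $\Fl_\mu$. This image is cut out by the conditions $V_j\subset E_{\mu_j}$ for the retained $j$, so its class is
\[
\omega_\mu=\prod_{j}\prod_{i>\bar\mu_j}(x_j-t_i).
\]
Each $\bfx_j$ with $e_j>0$ is a union of runs. Hence the $\mu$-products come from $\Fl_\mu$, and $\int_{Y_\mu}\xi\xi'g=\int_{\Fl_\mu}\xi\xi'g\,\omega_\mu$.

If the forest is a chain, both sides of the proposition equal $g(t_1,\dots,t_k)$. Otherwise we use the notation of the previous subsection. Write $\xi=s_\alpha(\bfx_q)\eta$ and $\xi'=s_{\alpha'}(\bfx_q)\eta'$, and put $\phi=s_\alpha s_{\alpha'}$ and $f=\eta\eta'g$. The polynomial $f$ comes from $\Fl_\nu$ and does not involve the $t_i$.

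Let $\bfx$ be the set of variables of the two runs of $\mu$ which merge in $\nu$. Then $|\bfx|=a+c$ with $c\ge b$. Put $\bft=\{t_{m+1},\dots,t_{m+a+b}\}$ and $A_0=\{t_{m+1},\dots,t_{m+a}\}$. We have
\[
\omega_\mu=\omega\cdot\Pi(\bfx\setminus\bfx_q,\bft),\qquad \omega_\nu=\omega\cdot\Pi(\bfx,\bft\setminus A_0),
\]
where $\omega$ is symmetric in $\bfx$ and in $\bft$. Pushing forward along the Grassmann bundle $\Fl_\mu\to\Fl_\nu$ gives
\begin{equation}\label{Yside}
\int_{Y_\mu}\xi\xi'g=\int_{\Fl_\nu}f\omega\sum_{A\subset\bfx,\ |A|=a}\phi(A)\frac{\Pi(\bfx\setminus A,\bft)}{\Pi(\bfx\setminus A,A)}.
\end{equation}

On the other side we localize on the Grassmannian of the spaces $U$. Its fixed points are indexed by the subsets $A\subset\bft$ of size $a$, and the tangent space at $A$ has Euler class $\Pi(A,\bft\setminus A)$. The fiber over $A$ is the translate of $Z_\nu$ by a permutation $\sigma_A$ of $\bft$ sending $A_0$ to $A$. By induction,
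\begin{align*}
\int_{Z_\mu}\widehat\xi\,\widehat{\xi'}g
&=\sum_{A}\frac{\phi(A)}{\Pi(A,\bft\setminus A)}\,\sigma_A\Big(\int_{\Fl_\nu}f\omega_\nu\Big)\\
&=\int_{\Fl_\nu}f\omega\sum_{A}\phi(A)\frac{\Pi(\bfx,\bft\setminus A)}{\Pi(A,\bft\setminus A)}.
\end{align*}
Here we used that integration over $\Fl_\nu$ commutes with permutations of the $t_i$, and that $\sigma_A$ fixes $f\omega$. The polynomial $\phi$ has degree at most $2b$ in each variable, so this equals \eqref{Yside} by Lemma~\ref{residue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{kernel}, $M_\mu$ is a submodule. By Lemma~\ref{products}, there is a unique $H$-linear map $\Phi:K_\mu\to H_T^\bullet(Z_\mu)$ with $\Phi(\xi)=\widehat\xi$ for all $\mu$-products $\xi$. It is graded and surjective, and $\Phi(1)=1$. Proposition~\ref{isometry} gives
\[
\int_{Y_\mu}ff'=\int_{Z_\mu}\Phi(f)\Phi(f')\qquad\text{for all }f,f'\in K_\mu.
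\]
If $f$ restricts to zero on $Y_\mu$, then $\Phi(f)$ is orthogonal to all of $H_T^\bullet(Z_\mu)$. It vanishes by Poincar\'e duality. Hence $\Phi$ induces a surjection $M_\mu\to H_T^\bullet(Z_\mu)$ which preserves the forms. Both modules are free over $R$, and they have the same rank by \eqref{rank} and Proposition~\ref{bijection}. So the surjection is an isomorphism.
\end{proof}

\subsection{The Littlewood--Richardson rule}

From now on $\mu$ is arbitrary, and we identify $B_\mu$ with $M_\mu$ up to the grading shift. We write $\calS_\bfP=\calS_{w(\bfP)}$. Define $c_{\kappa,w}^v\in R$ by $\calS_\kappa\calS_w=\sum_vc_{\kappa,w}^v\calS_v$ in $H_T^\bullet(\Fl)$.

\begin{cor}\label{LR}
The classes $\calS_\bfP$, for $\lambda\le\mu$ and $\bfP\in\Conf^1(\lambda,\mu)$, form an $R$-basis of $IH_T^\bullet(X_\mu,\bbZ)$. If $\bfP\in\Conf^1(\lambda,\mu)$ consists of single boxes, then $\calS_\bfP$ is the Schubert class $\calS_\lambda$. For every path $\kappa$ we have
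\[
\calS_\kappa\cdot\calS_\bfP=\sum_\bfQ c_{\kappa,w(\bfP)}^{w(\bfQ)}\,\calS_\bfQ.
\]
Each coefficient is a polynomial in $t_2-t_1,\dots,t_n-t_{n-1}$ with nonnegative integer coefficients. It is the weighted count of the separated-descent puzzles of \cite[Theorem 1]{KZJ} for the triple $(\kappa,w(\bfP),w(\bfQ))$.
\end{cor}
\begin{proof}
The basis and the product formula follow from Theorem~\ref{main} and Proposition~\ref{bijection}. For the partition into single boxes, \eqref{degree} gives $\ell(w(\bfP))=\ell(\lambda)$, so $w(\bfP)=\lambda$. Equivariant Schubert structure constants are positive in the stated sense by Graham's theorem \cite{Gra}.

Complete each word to a permutation by appending the missing entries in increasing order. Then $\kappa$ has no descent before $k$, and $w(\bfP)$ has no descent after $k$. For such pairs of permutations, \cite[Theorem 1]{KZJ} expresses the structure constants of double Schubert polynomials as sums over puzzles. (A non-equivariant rule for the case at hand is due to Kogan \cite{Kog}.)
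\end{proof}

\begin{example}
For the divisor class $\delta=\sum_j(x_j-t_j)$, Monk's rule gives the Pieri formula
\[
\delta\cdot\calS_w=\Big(\sum_j(t_{w_j}-t_j)\Big)\calS_w+\sum_j\calS_{w^{(j)}}\qquad(w\in\calW(\mu)).
\]
Here $w^{(j)}$ is obtained by replacing $w_j$ with the least integer $b>w_j$ not among $w_1,\dots,w_j$. The term is omitted if $b>\mu_j$ or if $b$ is an entry of $w$.

For the quadric cone $X_{(2,4)}\subset\Gr(2,4)$, the basis consists of the five Schubert classes and $\calS_{21}=x_1-t_1$. The formula gives $\delta\cdot\calS_{21}=\calS_{23}$.
\end{example}

\section{Bases of the Hom spaces}

\subsection{A cellular basis}

By Theorem~\ref{main}, the form of $H_\mu$ is perfect on $B_\mu$. Hence $H_\mu=B_\mu\oplus B_\mu^\perp$ as $H$-modules. Let $\pi_\mu:H_\mu\to B_\mu$ be the projection. It kills $[Y_w]$ for $w\notin\calW(\mu)$, and the elements $\calS_\bfP^*=\pi_\mu[Y_{w(\bfP)}]$ form the basis dual to $\{\calS_\bfP\}$. From \eqref{supportH} we get
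\begin{equation}\label{supportB}
\Gamma_\Theta B_\mu=\operatorname{span}_R\{\calS_\bfP^*\mid\bfP\in\Conf^1(\lambda,\mu),\ \lambda\in\Theta\}.
\end{equation}

\begin{remark}
Replacing subspaces by quotients in the definition of $Y_\mu$ gives a mirror image of our basis. Some choice of this kind is unavoidable over $\bbZ$. The duality involution of $\Gr(2,4)$ preserves $X_{(2,4)}$, and it exchanges the basis elements $\calS_{14},\calS_{23}$ of the non-equivariant group $IH^4$. A basis compatible with supports must contain $e=\calS_{21}^*=\calS_{14}-\calS_{23}$ up to sign. Its other element is then $\pm(\calS_{23}+me)$, and the involution sends this to $\pm(\calS_{23}+(1-m)e)$. So no such integral basis is stable under the involution, even up to signs.
\end{remark}

Let $\bfP\in\Conf^1(\lambda,\mu)$ and write $w(\bfP)=\lambda u$. If $v\le\lambda$, then $vu\le\mu$. So \eqref{demazure} shows that $\partial_u$ descends to a map $H_\mu\to H_\lambda$. Its adjoint $\psi_\bfP:H_\lambda\to H_\mu$ is $H$-linear. It sends $[Y_v]$ to $[Y_{vu}]$ if $\ell(vu)=\ell(v)+\ell(u)$, and to zero otherwise. Maps of this kind underlie the cellular bases of the $\mathfrak{sl}_2$ tensor product algebras \cite{SW,Web}.

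\begin{definition}
We put $\varphi_\bfP=\pi_\mu\circ\psi_\bfP:B_\lambda\to B_\mu$. Its adjoint is $\bar\varphi_\bfP=\pi_\lambda\circ\partial_u:B_\mu\to B_\lambda$.
\end{definition}

We have $\varphi_\bfP(1)=\calS_\bfP^*$. By \eqref{degree}, both $\varphi_\bfP$ and $\bar\varphi_\bfP$ have degree $|\bfP|$. The empty partition gives the identity.

\begin{theorem}\label{cellular}
Let $\Theta$ be a lower set of paths. The maps $\varphi_\bfP\bar\varphi_\bfQ$, for $\lambda\in\Theta$, $\bfP\in\Conf^1(\lambda,\mu)$ and $\bfQ\in\Conf^1(\lambda,\nu)$, form an $R$-basis of $\Hom(B_\nu,\Gamma_\Theta B_\mu)$.
\end{theorem}
\begin{proof}
Let $\lambda$ be maximal in $\Theta$ and put $\Theta'=\Theta\setminus\{\lambda\}$. By induction it suffices to show that the maps belonging to $\lambda$ induce a basis of $\Hom(B_\nu,\Gamma_\Theta B_\mu/\Gamma_{\Theta'}B_\mu)$. By \eqref{supportB}, this quotient is a direct sum of copies of $R_\lambda$, with basis $\{\calS^*_\bfP\}$.

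For $w(\bfQ)=\lambda u$, define $\epsilon_\bfQ:B_\nu\to R_\lambda$ by $\epsilon_\bfQ(y)=(\partial_uy)|_\lambda$. The only fixed point of shape $\lambda$ in $Y_\lambda$ is $\lambda$ itself. So every $y'\in H_\lambda$ is congruent to $y'|_\lambda\cdot1$ modulo $\Gamma_{<\lambda}H_\lambda$. It follows that
\[
\varphi_\bfP\bar\varphi_\bfQ(y)\equiv\epsilon_\bfQ(y)\,\calS^*_\bfP\pmod{\Gamma_{<\lambda}B_\mu}.
\]
It remains to show that the $\epsilon_\bfQ$ form a basis of $\Hom(B_\nu,R_\lambda)$.

For $w(\bfQ')=\lambda u'$, consider the double Schubert polynomial $y_{\bfQ'}=\mathfrak S_{u'}(x;t_{\lambda_1},\dots,t_{\lambda_k})$. Since $u'$ is $\nu$-increasing, the operators of Lemma~\ref{kernel} kill $y_{\bfQ'}$. So it defines an element of $B_\nu$. A double Schubert polynomial other than $1$ vanishes when its two sets of variables are identified, so $\epsilon_\bfQ(y_{\bfQ'})=\delta_{\bfQ,\bfQ'}$. By \eqref{supportB}, the $\lambda$-eigenspace of $B_\nu$ has dimension $|\Conf^1(\lambda,\nu)|$. Hence every $\epsilon\in\Hom(B_\nu,R_\lambda)$ is a combination of the $\epsilon_\bfQ$ over the fraction field of $R$. The coefficients are the values $\epsilon(y_\bfQ)$, which lie in $R$.
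\end{proof}

Let $\Hom_{<\lambda}$ denote the span of the maps which factor through some $B_\kappa$ with $\kappa<\lambda$. By the theorem, these are exactly the maps with image in $\Gamma_{<\lambda}$. The module
\[
\Delta_\lambda(\mu)=\Hom(B_\lambda,B_\mu)/\Hom_{<\lambda}(B_\lambda,B_\mu),
\]
denoted $\Hom_{\not<\lambda}(B_\lambda,B_\mu)$ in \cite{Pat}, has the $R$-basis $\{\varphi_\bfP\}_{\bfP\in\Conf^1(\lambda,\mu)}$. Evaluation at $1$ identifies it with $\Gamma_{\le\lambda}B_\mu/\Gamma_{<\lambda}B_\mu$.

\subsection{Morphisms of degree one and two}

For a strip $D$ which can be added to $\lambda$, we put
\[
f_D=\varphi_{\{D\}}:B_\lambda\to B_{\lambda+D},\qquad g_D=\bar\varphi_{\{D\}}:B_{\lambda+D}\to B_\lambda.
\]
By Theorem~\ref{cellular}, each of these generates the group of maps of degree one between its source and target. They therefore agree with the maps of \cite{Pat} up to nonzero rational factors. Any integral version of Patimo's theorem forces this normalization of $f_D$, up to sign.

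\begin{lemma}\label{firststrip}
Let $\bfP\in\Conf^1(\lambda,\mu)$ and suppose that $D\in\bfP$ can be added to $\lambda$. Then $\varphi_{\bfP\setminus\{D\}}f_D=\varphi_\bfP$ in $\Delta_\lambda(\mu)$.
\end{lemma}
\begin{proof}
Put $\kappa=\lambda+D$ and $w_D=w(\{D\})$. Let $D$ have ends $(\lambda_j,b)$ and $2m+1$ boxes. Then $\ell(w_D)=\ell(\lambda)+m$ by \eqref{degree}, and
\[
\kappa=(\lambda_1,\dots,\lambda_{j-1},\lambda_{j+1},\dots,\lambda_{j+m},b,\lambda_{j+m+1},\dots,\lambda_k).
\]
If $\lambda u\le\kappa$, then $u(r)\le r+1$ for $j\le r<j+m$, and $u(r)\le r$ for all other $r$. Such a $u$ is given by a subword of $s_js_{j+1}\cdots s_{j+m-1}$. So $w_D$ is the only word $v\le\kappa$ of shape $\lambda$ with $\ell(v)\ge\ell(w_D)$.

Expand $f_D(1)=\calS^*_{\{D\}}\in H_\kappa$ in the basis $\{[Y_v]\}$. The coefficient of $[Y_{w_D}]$ is $1$. By \eqref{supportH} only words with $\sh(v)\le\lambda$ occur, and for degree reasons they satisfy $\ell(v)\ge\ell(w_D)$. Hence
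\[
f_D(1)\equiv[Y_{w_D}]\pmod{\Gamma_{<\lambda}H_\kappa}.
\]
Write $w(\bfP\setminus\{D\})=\kappa u'$. Then $w(\bfP)=w_Du'$ by definition. Applying \eqref{degree} to $\bfP$, $\bfP\setminus\{D\}$ and $\{D\}$ shows that $\ell(w(\bfP))=\ell(w_D)+\ell(u')$. Thus $\varphi_{\bfP\setminus\{D\}}f_D(1)\equiv\calS^*_\bfP$ modulo $\Gamma_{<\lambda}B_\mu$, as required.
\end{proof}

The difference $\varphi_\bfP-\varphi_{\bfP\setminus\{D\}}f_D$ is therefore an $R$-combination of maps $\varphi_\bfQ\bar\varphi_{\bfQ'}$ with $\bfQ,\bfQ'$ nonempty and $|\bfQ|+|\bfQ'|\le|\bfP|$. By induction on the degree, \emph{all morphisms are generated over $R$ by the maps $f_D$ and $g_D$}. We also obtain a $\bbZ$-basis of the maps $B_\nu\to B_\mu$ of degree two. It consists of:
\begin{itemize}
\item the maps $t_i\cdot\id$, if $\nu=\mu$;
\item all composites $f_Gg_{G'}$ from $B_\nu$ to $B_\mu$;
\item one composite $f_Df_C$ for each two-element partition $\{C,D\}\in\Conf^1(\nu,\mu)$;
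\item one composite $g_Cg_D$ for each two-element partition $\{C,D\}\in\Conf^1(\mu,\nu)$.
\end{itemize}
The following relations are integral versions of those in \cite[\S2.5]{Pat}.

\begin{lemma}\label{relations}
\begin{enumerate}[i)]
\item Let $C$ and $D$ be distant strips which can be added to $\nu$. If $\hgt(C)\ne\hgt(D)$, then $f_Df_C=f_Cf_D$. If both have height $h$, then $f_Df_C-f_Cf_D$ is zero or an integer multiple of a map $f_Gg_{G'}$. Here $G'$ occupies the columns between $C$ and $D$, $\hgt(G)=h$ and $\hgt(G')=h-1$.
\item If $D$ is inside $C$, then $f_Df_C$ is zero or an integer multiple of a map $f_{D'}f_{C'}$ with $\hgt(D')=\hgt(C)$ and $\hgt(C')=\hgt(D)-2$.
\item Suppose that $C$ and $G$ can be removed from $\nu$, have different heights and have no common column. Then $g_Gf_C:B_{\nu-C}\to B_{\nu-G}$ is zero or an integer multiple of $f_Cg_G$.
\end{enumerate}
\end{lemma}
\begin{proof}
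i) By Lemma~\ref{firststrip}, both composites equal $\varphi_{\{C,D\}}$ modulo $\Hom_{<\nu}$. Their difference is thus a combination of maps $f_Gg_{G'}$ with $G=C\sqcup G'\sqcup D$. The strip $G'$ must fill the gap between $C$ and $D$. So $C$ and $D$ contain the end boxes of $G$, and the three strips have the same height. An end box of $G'$ shares a side with an end box of $C$, so it is lower by one.

ii) The region $C\sqcup D$ has two boxes in some column, so there is no map $f_Gg_{G'}$ with the required source and target. Let $\{C',D'\}$ be a partition of this region of type 1, where $C'$ contains the lower box of such a column. All boxes North of $C'$ lie in $D'$, and every column with two boxes meets $C'$. Hence $C'$ is the translate of $D$ by one box to the South, and $D'$ contains the end boxes of $C$.

iii) The paths $\nu-C$ and $\nu-G$ are incomparable. So $g_Gf_C$ is a combination of maps $f_{C'}g_{G'}$ with $C\sqcup G'=G\sqcup C'$. Then $C'=C\sqcup U$ and $G'=G\sqcup U$ for some set of boxes $U$. The columns of a strip form an interval, so $U$ lies between $C$ and $G$. It follows that $\hgt(C')=\hgt(C)$ and $\hgt(G')=\hgt(G)$. If $U$ were nonempty, it would contain an end box of $C'$ and an end box of $G'$. Since $U$ lies in both strips, this would give $\hgt(C)\le\hgt(G)\le\hgt(C)$, a contradiction.
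\end{proof}

\subsection{Integrality of the Dyck bases}

Fix an arbitrary admissible order $(D_1,\dots,D_r)$ of every partition $\bfP$ of type 1. Put $f_\bfP=f_{D_r}\cdots f_{D_1}$, and let $g_\bfP$ be its adjoint.

\begin{theorem}\label{integral}
For every choice of admissible orders, $\{f_\bfP\}_{\bfP\in\Conf^1(\lambda,\mu)}$ is a basis of $\Delta_\lambda(\mu)$ over $R=\bbZ[t_1,\dots,t_n]$.
\end{theorem}

\subsubsection{Structure of the proof}

Fix $\lambda$. A \emph{monomial} is an element $f_{D_r}\cdots f_{D_1}\in\Delta_\lambda(\mu)$, given by any sequence of strips which can be added successively to $\lambda$. Its \emph{weight} records the number of its strips of each height. We compare two weights at the greatest height where they differ. This is a simpler substitute for the partial order on Dyck partitions used in \cite{Pat}.

For two monomials of the same weight we write $\phi\sim\phi'$ if their difference is an $R$-combination of monomials of smaller weight. We write $\phi\sim0$ if $\phi$ is itself such a combination. We will show that the monomials span $\Delta_\lambda(\mu)$, that the order of the strips does not matter up to $\sim$, and that $\phi\sim0$ unless the strips form a partition of type 1.

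\subsubsection{Straightening}

\begin{lemma}\label{span}
The monomials span $\Delta_\lambda(\mu)$ over $R$.
\end{lemma}
\begin{proof}
We treat all $\mu$ together and use induction on the degree $d$. Morphisms are generated in degree one. So it suffices to consider $g_G\phi$, where $\phi\in\Delta_\lambda(\nu)$ is a monomial of degree $d-1$. We use a second induction on $\nu$. If $\phi=\id$, then $g_G\phi=0$.

Otherwise write $\phi=f_C\phi'$, and expand $g_Gf_C$ in the basis of maps of degree two. The terms $t_i\cdot\id$, and the terms whose left factor is some $f_D$, are covered by the first induction. The other terms give elements $g_{G'}(g_{G''}\phi')$. Here $g_{G''}\phi'$ has degree $d-1$ and lies in $\Delta_\lambda(\nu')$ with $\nu'<\nu$. These are covered by the second induction.
\end{proof}

We call a monomial \emph{sorted} if $\hgt(D_1)\le\dots\le\hgt(D_r)$.

\begin{lemma}\label{sameheight}
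Consider an initial segment $D_1,\dots,D_p$ of a sorted monomial. Suppose that no two strips of height $h$ in this segment share a column. Then they can be permuted arbitrarily, and the monomial does not change up to $\sim$.
\end{lemma}
\begin{proof}
By Lemma~\ref{pairs}, two such strips are distant whenever they are consecutive. It is enough to exchange a consecutive pair $C,D$. By Lemma~\ref{relations}.i), the monomial changes by a multiple of
\[
\phi''\,f_G\,g_{G'}\,f_{C_s}\cdots f_{C_1}\,\phi'.
\]
Here $\phi'$ collects the strips of height less than $h$, the $C_i$ are the earlier strips of height $h$, and $\phi''$ collects the strips after $C$ and $D$.

No $C_i$ shares a column with $G'$. Otherwise, since it avoids the columns of $C$ and $D$, all its columns would be columns of $G'$. Its end boxes, of height $h$, would then lie weakly below boxes of $G'$. This is impossible because $\hgt(G')=h-1$.

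By Lemma~\ref{relations}.iii), the displayed element is therefore zero or a multiple of
\[
\phi''f_Gf_{C_s}\cdots f_{C_1}\,g_{G'}\phi'.
\]
By Lemma~\ref{span}, $g_{G'}\phi'$ is a combination of monomials. Their strips lie in the region covered by the strips of $\phi'$, so they have height less than $h$. Every resulting monomial has the same strips of height greater than $h$ as the original, and one strip fewer of height $h$. Its weight is thus smaller.
\end{proof}

\begin{lemma}\label{straighten}
Let $\phi$ be a monomial and let $\bfP$ be the set of its strips. If $\bfP$ is of type 1, then $\phi\sim f_\bfP$. Otherwise $\phi\sim0$.
\end{lemma}
\begin{proof}
Suppose that a strip $D$ directly follows a strip $C$ and lies inside it. Then $\bfP$ is not of type 1, and $\phi\sim0$ by Lemma~\ref{relations}.ii). If $D$ directly follows $C$, is not inside it and has smaller height, then the two are distant by Lemma~\ref{pairs}. In this case they commute by Lemma~\ref{relations}.i). We may therefore assume that $\phi$ is sorted, and likewise $f_\bfP$ when $\bfP$ is of type 1. In a partition of type 1, strips of equal height share no column. So Lemma~\ref{sameheight} gives the first claim.

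Now suppose that $\bfP$ is not of type 1. Let $D$ be the first strip whose addition violates the condition. Let $\bfP'$ be the set of the preceding strips and let $\nu$ be the upper path of $\bfP'$. There is a strip $C\in\bfP'$ such that some, but not all, of the boxes North of $C$ lie in $D$. Since $\bfP'$ is of type 1, none of these boxes lies in a strip of $\bfP'$. Hence the strips of $\bfP'$ after $C$ share no column with $C$, and the steps of $\nu$ strictly between the ends of $C$ are matched among themselves.

The strip $D$ meets some, but not all, of the columns of $C$. So one of its ends lies strictly between the ends of $C$, and then both do. Put $h=\hgt(D)$. As in Lemma~\ref{pairs}.iv) we have $h\le\hgt(C)+1$. Since $\phi$ is sorted, $\hgt(C)$ is $h$ or $h-1$.

\begin{itemize}
\item If $\hgt(C)=h$, we apply Lemma~\ref{sameheight} to the segment $\bfP'$ and move $C$ to its end.
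\item If $\hgt(C)=h-1$, the strips of height $h$ in $\bfP'$ all come after $C$. They avoid the columns of $C$, and hence those of $D$. By Lemma~\ref{sameheight} we can make $D$ the first strip of height $h$, and $C$ the last strip of height $h-1$.
\end{itemize}
In both cases $D$ now directly follows $C$ and lies inside it. So $\phi\sim0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
Only finitely many weights occur in $\Delta_\lambda(\mu)$. By Lemma~\ref{straighten} and induction on the weight, every monomial is an $R$-combination of the $f_\bfP$. By Lemma~\ref{span}, the $f_\bfP$ therefore span $\Delta_\lambda(\mu)$. This module is free of rank $|\Conf^1(\lambda,\mu)|$ by Theorem~\ref{cellular}, so they form a basis.
\end{proof}

\begin{cor}
For every choice of admissible orders, the following hold with integral coefficients.
\begin{enumerate}[i)]
\item The maps $f_\bfP g_\bfQ$, for $\lambda\le\mu,\nu$, $\bfP\in\Conf^1(\lambda,\mu)$ and $\bfQ\in\Conf^1(\lambda,\nu)$, form an $R$-basis of $\Hom(B_\nu,B_\mu)$.
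\item The elements $f_\bfP(1)$, for $\lambda\le\mu$ and $\bfP\in\Conf^1(\lambda,\mu)$, form an $R$-basis of $IH_T^\bullet(X_\mu,\bbZ)$ compatible with the support filtration.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{integral}, the families $\{f_\bfP\}$ and $\{\varphi_\bfP\}$ indexed by $\Conf^1(\lambda,\mu)$ differ, modulo $\Hom_{<\lambda}$, by a matrix which is invertible over $R$. The same holds for their adjoints. So the two families in the statement are related by block triangular invertible matrices to the bases of Theorem~\ref{cellular} and of \eqref{supportB}.
\end{proof}

\end{document}
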